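\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\oC}{\overset{\rightharpoonup}{C}}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Hamiltonian cycles in $3/2$-tough $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A graph $G$ is $t$-tough if every cutset $W$ has at least $t$ times as many vertices as $G-W$ has components. Chv\'atal conjectured that some constant toughness forces a hamiltonian cycle. The conjecture has been confirmed for $R$-free graphs for every linear forest $R$ on at most five vertices other than the path $P_5$. In this paper, we settle the remaining case with the best possible constant: every $3/2$-tough $P_5$-free graph with at least three vertices is hamiltonian. This contains the theorem of Kratsch, Lehel and M\"uller on split graphs and the recent solution of the Ota--Sanka conjecture on $2K_2$-free graphs. We also obtain a sharp bound on the number of disjoint paths needed to cover a connected $P_5$-free graph.

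\section{Introduction}

All graphs are finite and, unless called multigraphs, simple. Let $G$ be a graph. We write $u\sim v$ if $uv\in E(G)$, and $\alpha(G)$ for the independence number of $G$. For $A\subseteq V(G)$, let $G[A]$ be the subgraph induced by $A$, let $G-A=G[V(G)\setminus A]$, and let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. For a vertex $v$, put $N(v)=N(\{v\})$ and $N_A(v)=N(v)\cap A$. A vertex is \emph{universal} if it is adjacent to all other vertices. The path on $\ell$ vertices is $P_\ell$, and $G$ is \emph{$R$-free} if no induced subgraph of $G$ is isomorphic to $R$.

Let $c(G)$ be the number of components of $G$. A set $W\subseteq V(G)$, possibly empty, is a \emph{cutset} if $c(G-W)\ge2$, and $G$ is \emph{$t$-tough} if $|W|\ge t\cdot c(G-W)$ for all cutsets $W$. Hamiltonian graphs are $1$-tough. In 1973, Chv\'atal~\cite{Ch} conjectured that, for some constant $t_0$, all $t_0$-tough graphs with at least three vertices are hamiltonian. A construction of Bauer, Broersma and Veldman~\cite{BBV} rules out every $t_0<9/4$. See~\cite{BBS} for a survey.

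Much of the work on the conjecture concerns graphs with a forbidden induced linear forest. By a theorem of Jung~\cite{Ju}, toughness $1$ suffices for $P_4$-free graphs. Kratsch, Lehel and M\"uller~\cite{KLM} showed that $3/2$ suffices for split graphs. For the larger class of $2K_2$-free graphs, the bound $25$ of Broersma, Patel and Pyatkin~\cite{BPP} was lowered to $3$ by Shan~\cite{Sh20} and to $2$ by Ota and Sanka~\cite{OS}. The value $3/2$, conjectured in~\cite{OS}, was very recently established by Chen, Fan and Liu~\cite{CFL}.

For forests on five vertices, Shan~\cite{Sh21} proved that toughness $15$ suffices for $(P_2\cup P_3)$-free graphs. The conjecture was then confirmed when the forbidden graph is $P_3\cup2P_1$~\cite{GS}, $P_2\cup3P_1$~\cite{HG}, $P_4\cup P_1$~\cite{Sh25} or $2P_2\cup P_1$~\cite{ST}. As Shan and Tanyel~\cite{ST} point out, this leaves $P_5$ as the only open case on five vertices. Bauer, Katona, Kratsch and Veldman~\cite{BKKV} showed that toughness $3/2$ gives a $2$-factor in graphs with no induced cycle of length more than five, and so in $P_5$-free graphs. We show that in $P_5$-free graphs it gives a hamiltonian cycle.

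\begin{THM}\label{main}
Every $3/2$-tough $P_5$-free graph with at least three vertices is hamiltonian.
\end{THM}

The constant is best possible, by an example of Chv\'atal~\cite{Ch}. Let $H_\ell$ be obtained from $K_{2\ell+1}$ by attaching a pendant vertex to each vertex. Adding $\ell$ universal vertices to $H_\ell$ gives a nonhamiltonian split graph of toughness $3\ell/(2\ell+1)$, and split graphs are $P_5$-free.

Our induction also gives a result with no toughness assumption. Let $p(G)$ be the least number of vertex-disjoint paths covering $V(G)$, and let
\[
\df(G)=\max\{3c(G-W)-2|W| : W\subsetneq V(G)\}.
\]

\begin{THM}\label{cover}
Every connected $P_5$-free graph $G$ satisfies $2p(G)+1\le\df(G)$. In particular, $G$ has a hamiltonian path if $|W|\ge\frac32c(G-W)-2$ for every cutset $W$.
\end{THM}

Equality holds for every $H_\ell$, since $p(H_\ell)=\ell+1$ and $\df(H_\ell)=2\ell+3$.

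The class of $P_5$-free graphs contains all $P_4$-free graphs and all $2K_2$-free graphs. It is incomparable with the class of $(P_2\cup P_3)$-free graphs. When the forbidden forest is disconnected, the components left by a cutset restrict one another. In a $P_5$-free graph they can be arbitrary connected $P_5$-free graphs, so a different approach is needed. Our proof has two parts. The first is a closure operation (Lemmas~\ref{closure} and~\ref{separator}), which adds edges to any $P_5$-free graph without changing whether it is hamiltonian. The second uses submodularity to find, in the closed graph, a clique cutset through which path covers of all the components can be joined.

Several ingredients come from earlier work. The use of Hall's theorem at ratio $3/2$ goes back to~\cite{KLM}, and Lemma~\ref{wiring}(i) extends the form of that argument in~\cite[Lemma~2.4]{CFL}. Exchanges guided by neighborhoods in a maximum independent set are used for $2K_2$-free graphs in~\cite{CFL}. Path covers of components are attached to a cutset in~\cite{Sh25}. Chen and Tang~\cite{CT} divide a clique among the components it leaves, and search for a suitable clique, in proving that $2$-tough chordal graphs are hamiltonian. The only outside results on which our proof depends are the classical ones in Lemmas~\ref{hall} and~\ref{chordal}.

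\section{Proof of Theorems~\ref{main} and~\ref{cover}}

We first fix some terminology. A nonempty set $A\subseteq V(G)$ is \emph{connected} if $G[A]$ is, and components are identified with their vertex sets. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them, and \emph{nested} if one contains the other. A vertex $v\notin A$ is \emph{adjacent to $A$} if $v\in N(A)$, is \emph{complete to $A$} if $A\subseteq N(v)$, and is \emph{mixed on $A$} if it is adjacent but not complete to $A$.

For a family $\mathcal A$ of pairwise anticomplete connected sets, let $G_{\mathcal A}$ be obtained from $G$ by making $N(A)$ a clique for each $A\in\mathcal A$. The added edges are called \emph{new}. No new edge has an end in a member of $\mathcal A$. Adjacency and neighborhoods always refer to $G$ unless another graph is named.

For vertices $u,v$ on a path $P$, we write $uPv$ for the subpath traversed from $u$ to $v$. On an oriented path or cycle, $v^-$ and $v^+$ are the predecessor and successor of $v$. On an oriented cycle $C$, the forward path from $u$ to $v$ is $u\oC v$. Paths are concatenated by juxtaposition.

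\begin{LEM}[Hall~\cite{Ha}]\label{hall}
Let $\Sigma_1,\dots,\Sigma_r$ be finite sets and $d_1,\dots,d_r$ nonnegative integers. If $|\bigcup_{i\in F}\Sigma_i|\ge\sum_{i\in F}d_i$ for every nonempty $F\subseteq\{1,\dots,r\}$, then there are pairwise disjoint sets $\Sigma_i'\subseteq\Sigma_i$ with $|\Sigma'_i|=d_i$.
\end{LEM}

\begin{LEM}\label{chordal}
If $A$ is a connected set in a chordal graph and $K\subseteq N(A)$ is a clique, then some vertex of $A$ is complete to $K$.
\end{LEM}

\begin{proof}
A chordal graph is the intersection graph of subtrees of a tree~\cite{Ga}. The subtrees representing $A$ have a subtree as their union. This union and the subtrees representing $K$ intersect pairwise, so by the Helly property they have a common node. That node lies in the subtree of some vertex of $A$.
\end{proof}

The next lemma collects basic properties of $P_5$-free graphs.

\begin{LEM}\label{basic}
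Let $G$ be $P_5$-free, and let $\mathcal A$ be a family of pairwise anticomplete connected sets.
\begin{enumerate}[(i)]
\item No vertex is mixed on two anticomplete connected sets.
\item If $u\not\sim v$ and $u,v$ are adjacent to a common member of $\mathcal A$, then the sets of members to which $u$ and $v$ are adjacent are nested. In particular, if $u\not\sim v$ and $u,v$ have a common neighbor in an independent set $J$, then $N_J(u)$ and $N_J(v)$ are nested.
\item If every vertex adjacent to a member of $\mathcal A$ is adjacent to at least two members, then $G_{\mathcal A}$ is $P_5$-free.
\item If $G[A]$ is connected and bipartite, and $v\in N(A)$ has a neighbor $v'\notin A\cup N(A)$, then every edge of $G[A]$ has an end adjacent to $v$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) If $v$ is mixed on both sets, then they contain edges $aa'$ and $bb'$, respectively, with $v\sim a,b$ and $v\not\sim a',b'$. Then $a'avbb'$ is an induced $P_5$.

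(ii) Otherwise, take a shortest $(u,v)$-path with interior in the common member. Extend it at $u$ into a member to which $v$ is not adjacent, and at $v$ into a member to which $u$ is not adjacent. This gives an induced path on at least five vertices.

(iii) Suppose that $P$ is an induced $P_5$ of $G_{\mathcal A}$, and let $ab$ be a new edge of $P$. By (ii), there are two members $A,A'$ to which both $a$ and $b$ are adjacent. As $N(A)$ is a clique of $G_{\mathcal A}$, we have $V(P)\cap N(A)=\{a,b\}$. So each component of $P-\{a,b\}$ is contained in $A$ or anticomplete to $A$, and likewise for $A'$. If $P$ met both $A$ and $A'$, then $P-\{a,b\}$ would have one component in each. One of these components, say the one next to $a$, has two vertices, and then $a$ would be mixed on both $A$ and $A'$. Thus $P$ avoids one of the two members, which we call $A_{ab}$. Different new edges give different members. Replacing each new edge $ab$ by a shortest $(a,b)$-path of $G$ with interior in $A_{ab}$ gives an induced path of $G$ on at least five vertices.

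(iv) Otherwise $G[A\setminus N(v)]$ has a component $K$ containing an edge, and some $x\in N_A(v)$ is adjacent to $K$. As $G[A]$ has no triangle, $x$ is mixed on $K$. It is also mixed on $\{v,v'\}$, contrary to (i).
\end{proof}

The following closure lemma is our main tool. It makes no assumption on toughness.

\begin{LEM}\label{closure}
Every $P_5$-free graph $G$ has a family $\mathcal Q$ of pairwise anticomplete connected sets such that
\begin{enumerate}[(i)]
\item each member is a clique or induces a hamiltonian bipartite graph;
\item each vertex that lies in no member is adjacent to at least two members;
\item if $G_{\mathcal Q}$ is hamiltonian, then so is $G$.
\end{enumerate}
\end{LEM}

\begin{proof}
For a family $\mathcal Q$ of pairwise anticomplete connected sets, let $U$ be its union and $S=V(G)\setminus U$. Call $\mathcal Q$ a \emph{frame} if it satisfies (i), (ii) and the following.
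\begin{enumerate}[(F1)]
\item $\alpha(G[U])=\alpha(G)$.
\item If $Y$ is a union of one-vertex members, and $|Y|$ nonempty cliques are anticomplete to each other and to $U\setminus Y$, then each of these cliques has only one vertex.
\end{enumerate}
Frames exist. Indeed, take $\alpha(G)$ pairwise anticomplete nonempty cliques with largest union. Then (i), (F1) and (F2) hold, and a vertex violating (ii) would either extend one of the cliques or lie in an independent set of size $\alpha(G)+1$.

Let $\mathcal Q$ be a frame with $|U|$ maximum. By (ii) and Lemma~\ref{basic}(i), each vertex of $S$ is complete to some member. Suppose that (iii) fails, and let $m\ge1$ be the least number of new edges in a hamiltonian cycle of $G_{\mathcal Q}$. We will find a frame with a larger union.

A hamiltonian path of $G_{\mathcal Q}$ is \emph{good} if it has at most $m-1$ new edges, and two vertices are \emph{linked} if they are the ends of a good path. By the choice of $m$, linked vertices are nonadjacent in $G$. A \emph{base} is a maximum independent set of $G$ contained in $U$. Thus a base consists of one vertex of each clique member and one side of each bipartite member, and every vertex outside a base has a neighbor in it.

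Choose a base $J$ and linked vertices $a,h\notin J$ such that
\begin{equation}\label{choice}
N_J(s_0)\subseteq N_J(a)\subseteq N_J(h)\quad\text{for some }s_0\in S,
\end{equation}
and, subject to this, $|N_J(a)|$ is maximum. To see that a choice exists, delete a new edge from a hamiltonian cycle with $m$ new edges. Its ends lie in $S$ and, by Lemma~\ref{basic}(ii), are adjacent to two common members. By Lemma~\ref{basic}(i) they have a common neighbor in $U$. Their neighborhoods in a base containing that neighbor are nested, so (\ref{choice}) holds with $s_0=a$.

Let $Y=N_J(a)$ and $d=|Y|$. Let $Q^*$ be a member to which $s_0$ is complete, so that $J\cap Q^*\subseteq Y$. Call a vertex $v\notin J$ \emph{low} if $N_J(v)\subseteq Y$, and \emph{high} if $N_J(v)\supsetneq Y$. A high vertex has neighbors in two members and so lies in $S$. By Lemma~\ref{basic}(ii) and the maximality of $d$,
\begin{equation}\label{high}
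\text{no two high vertices are linked.}
\end{equation}
Let $Z$ consist of $Y$ and all low vertices. Since $Z$ is anticomplete to $J\setminus Y$,
\begin{equation}\label{alpha}
\alpha(G[Z])=d.
\end{equation}

Write a good $(a,h)$-path as $P=D_0y_1D_1\cdots y_dD_d$, where $Y=\{y_1,\dots,y_d\}$ and $D_i$ is a subpath from $l_i$ to $r_i$. Each $D_i$ is nonempty, and its ends are not in $J$. For $0\le i<j\le d$,
\begin{equation}\label{pairs}
\text{each of the pairs $\{l_i,l_j\}$, $\{r_i,r_j\}$ and $\{r_i,l_j\}$ is linked.}
\end{equation}
For the first pair use $aPy_j\,hPl_j$ if $i=0$, and $l_iPy_j\,aPy_i\,hPl_j$ otherwise. The second pair is symmetric. For the third use $r_iPa\,y_{i+1}Py_j\,hPl_j$.

For $j\ge1$, the nonadjacent vertices $a$ and $l_j$ share the neighbor $y_j$, so $l_j$ is low or high. By (\ref{alpha}) and (\ref{pairs}), some $l_j$ is high. Replacing $h$ by this vertex and choosing $P$ again, we may assume that $h$ is high.

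The sets $N_J(r_0),\dots,N_J(r_{d-1})$ are pairwise nested. Otherwise two of them, say $N_J(r_i)$ and $N_J(r_j)$, are disjoint by Lemma~\ref{basic}(ii), and $r_iy_{i+1}hy_{j+1}r_j$ is an induced $P_5$. The largest of these sets contains $Y$, so it equals $Y$ by (\ref{high}). Hence $r_0,\dots,r_{d-1}$ are low. As $\{r_0,\dots,r_{d-1},l_d\}$ is independent, $l_d$ is high, and then $l_0,\dots,l_{d-1}$ are low by (\ref{high}). Applying (\ref{alpha}) and (\ref{pairs}) to $\{r_0,\dots,r_i,l_i,\dots,l_{d-1}\}$ shows that $l_i=r_i$ or $l_i\sim r_i$ for each $i<d$.

Let $g=l_d$, $T=gPh$ and $C=aPy_d\,a$, oriented as $P$ is. We allow $C$ to be a single edge traversed twice. We call $D_0,\dots,D_{d-1}$ the \emph{segments}, and from now on read indices modulo $d$, so that $D_i$ lies between $y_i$ and $y_{i+1}$ on $C$. Both ends of $T$ are high, and so complete to $Y$. All paths and cycles built below use only edges of $G$ and of $P$, and so have at most $m-1$ new edges. Moreover,
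\begin{equation}\label{old}
\begin{gathered}
\text{if $vk\in E(P)$, $v$ is low, and $G\cup(P-vk)$ has a hamiltonian $(k,h)$-path,}\\
\text{then $vk\in E(G)$.}
\end{gathered}
\end{equation}
Indeed, if $vk$ is new, then $v$ and $k$ are adjacent to two common members, and $v$ is complete to one of them, say $Q$. Then $J\cap Q\subseteq Y$, so $k,h\in N(Q)$. The edge $kh$ of $G_{\mathcal Q}$ closes the path into a hamiltonian cycle with at most $m-1$ new edges, a contradiction.

\begin{CLA}\label{segments}
Each segment is a clique of $G$ whose vertices have the same neighbors in $J$. The segments are anticomplete to each other and to $\{h\}$.
\end{CLA}

\begin{claimproof}
Fix $z\in N_J(h)\setminus Y$. We first show that
\begin{equation}\label{seez}
\text{if $v$ is low, $v'\notin J$, $v\sim v'$, $h\not\sim v,v'$, and $v'\not\sim z$, then $N_J(v')=N_J(v)$.}
\end{equation}
A vertex $y\in N_J(v)\setminus N_J(v')$ would give the induced path $zhyvv'$. So $N_J(v)\subseteq N_J(v')$, and then $N_J(v')\subseteq N_J(h)$ by Lemma~\ref{basic}(ii). Now a vertex $y\in N_J(v')\setminus N_J(v)$ would give the induced path $zhyv'v$. This proves (\ref{seez}).

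Each end of a segment is linked to $h$: delete the edge of $C$ joining it to a vertex of $Y$, and continue from that vertex along $T$. Let $D_i$ have at least two vertices, and put $l=l_i$, $r=r_i$ and $k=l^+$. By (\ref{seez}), $N_J(l)=N_J(r)$. So
\[
R=k\oC r\,l\,y_{i+1}\oC y_i
\]
is a path spanning $V(C)$, and $RT$ is a good $(k,h)$-path. Thus $k\not\sim h$ and $k$ is not high. Also $k\sim l$ by (\ref{old}), and $k\notin J$ as $l$ is low. We show that $k\not\sim z$. Suppose to the contrary that $k\sim z$.

Assume first that $z$ lies on $T$. The path $z^-Tg\,y_iRk\,zTh$ shows that $z^-\not\sim h$. As $z^-zhy_il$ is not an induced path, $z^-$ is adjacent to $y_i$ or to $l$. Then $hTz\,kRy_i\,z^-Tg$ or $hTz\,k\oC l\,z^-Tg$ is a good path, contrary to (\ref{high}).

Assume next that $z$ lies on $C$. Replacing the edge $zz^+$ by $zh$ in $P$ and in $RT$ shows that $z^+$ is linked to $a$ and to $k$. The path $z^+\oC z\,hTg$ shows that $z^+$ is not high. It is not low either, so by Lemma~\ref{basic}(ii), applied to $z^+$ and $a$, it has no neighbor in $Y$. Since $k\sim z$ and $k$ is not high, some $y\in Y$ is not adjacent to $k$. If $k\not\sim a$, then $kzhya$ is an induced $P_5$. If $k\sim a$, then $z^+zkay$ is one.

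Hence $k\not\sim z$, and $N_J(k)=N_J(l)$ by (\ref{seez}). We may therefore replace $D_i$ in $P$ by $k\oC r\,l$, and everything proved so far applies to the resulting good path. By repeating this, we see that all vertices of $D_i$ have the same neighbors in $J$, and that any one of them can be made $l_i$. This can be done independently in different segments. Since $l_0,\dots,l_{d-1},h$ are pairwise linked, the second assertion follows. Each segment is then a clique by (\ref{alpha}).
\end{claimproof}

By Claim~\ref{segments}, $V(C)\subseteq Z$, and each segment may be traversed in any order.

\begin{CLA}\label{tail}
Let $s\in V(T)$ be adjacent to a segment, and suppose that $s$ is low or $s\in U$. Then either $s^-\in J\setminus N(h)$, or $s^-\notin J$ and $N_J(s^-)\subseteq N_J(s)\setminus N(h)$. In particular, $s$ has a neighbor in $J\setminus N(h)$.
\end{CLA}

\begin{claimproof}
Note that $s\notin J$ and $s$ is not high, so $s\ne g,h$. Let $x\in D_i$ be a neighbor of $s$, and let $k=s^-$. Follow $kTg$, then a path spanning $V(C)$ from $y_i$ to $x$, and then $sTh$. This good path shows that $k\not\sim h$ and that $k$ is not high. Also $k\sim s$, by (\ref{old}) if $s$ is low, and because new edges avoid $U$ otherwise. We may assume that $k\notin J$.

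Suppose that $k$ is complete to a segment $D_j$. If $j=i$, insert $D_i$ into $T$ between $k$ and $s$, and join $h$ to $g$ through $y_{i+1}\oC y_i$. If $j\ne i$, recall that $N_J(r_{i+1})$ and $N_J(r_{j+1})$ are nested. So $y_{j+1}$ is complete to $D_{i+1}$, or $y_{i+1}$ is complete to $D_{j+1}$. In the former case
\[
D_i\,y_i\,D_{i-1}\cdots y_{j+1}\;D_{i+1}\,y_{i+2}\cdots D_j,
\]
which runs backward along $C$ to $y_{j+1}$ and then forward from $D_{i+1}$, is a path covering $V(C)\setminus\{y_{i+1}\}$. The latter case is symmetric. Thus there is a path from $D_j$ to $x$ that covers all of $V(C)$ except one vertex $y\in Y$. Insert it between $k$ and $s$, and join $h$ to $g$ through $y$. In all cases we get a hamiltonian cycle with at most $m-1$ new edges, a contradiction.

So $k$ has a nonneighbor in each segment, and $k$ is not low by (\ref{alpha}). Let $a'\in D_0$ be a nonneighbor of $k$. As $N_J(a')=Y$ and $k$ is neither low nor high, $k$ has no neighbor in $Y$. It has no neighbor $z\in N_J(h)$ at all, since $kzhy_1a'$ would be an induced $P_5$.

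Finally, suppose that some $z\in N_J(k)$ is not adjacent to $s$. Then $k\not\sim x$, since otherwise $zkxy_ih$ is an induced $P_5$. So $\{k,z\}$ is anticomplete to the connected set $\{x,h\}\cup N_J(h)$. The vertex $s$ is mixed on the first set and adjacent to the second, so it is complete to the second. Then $s$ is high, a contradiction.
\end{claimproof}

A low vertex on $T$ would be adjacent to a segment by (\ref{alpha}), and so would contradict Claim~\ref{tail}. Therefore $Z=V(C)$.

\begin{CLA}\label{closed}
Each member of $\mathcal Q$ is contained in $Z$ or anticomplete to $Z$.
\end{CLA}

\begin{claimproof}
Suppose that $Q$ is a counterexample. The set $Y'=(J\cap Q)\setminus Y$ is nonempty, since otherwise $Q\subseteq Z$. In particular $Q\ne Q^*$.

Assume first that $Q\cap Y=\emptyset$. Then $Q\cap Z=\emptyset$, so some $q\in Q$ has a neighbor $x$ in a segment $D_i$. By Claim~\ref{tail}, $q$ has a neighbor $q'\in J\setminus N(h)$. As $q'qxy_ih$ is not induced, $q\sim h$. If $i\ne0$, then the path $q'qxy_ia$ similarly gives $q\sim a$. If $i=0$, we may reorder $D_0$ so that $a=x$. Thus both $a$ and $h$ are complete to $Y\cup\{q\}$, and both lie in $S$. Changing $J$ inside $Q$ gives a base containing $Y\cup\{q\}$. The neighborhoods of $a$ and $h$ in this base are nested and have more than $d$ vertices, contrary to the maximality of $d$.

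Assume next that $Q\cap Y\ne\emptyset$. Then $G[Q]$ is hamiltonian and bipartite, and $Y'$ is a nonempty proper subset of a side. So $I=N(Y')\cap Q$ satisfies $|I|>|Y'|$. The vertex $a$ has neighbors in both $Q$ and $Q^*$ but none in $Y'$, so it is complete to $I$ by Lemma~\ref{basic}(iv). No vertex of $I$ is low, so $I\subseteq V(T)$, and some $q\in I$ has $q^-\notin Y'$. All neighbors of $q$ in $U\cap V(T)$ lie in $Y'$, so $q^-\in S$. By Claim~\ref{tail}, $N_J(q^-)\subseteq N_J(q)\setminus N(h)\subseteq Y'$. This is impossible, because $q^-$ is complete to some member.
\end{claimproof}

The vertex $s_0$ is low, so it lies in $Z$. By (ii) and Claim~\ref{closed}, $Z$ contains at least two members, and so $d\ge2$. Suppose that one of them, say $Q$, has more than one vertex. Then $G[Q]$ has a maximum independent set $I$ disjoint from $J$, and $|N(I)\cap J|=|I|=|J\cap Q|<d$. But the vertices of $I$ lie in $|I|$ different segments, and on $C$ these segments are next to more than $|I|$ vertices of $Y$. This contradicts Claim~\ref{segments}.

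So the members contained in $Z$ are the single vertices of $Y$. By (F2), each segment is a single vertex, and so $G[Z]$ is bipartite with hamiltonian cycle $C$. Replace these members by the one member $Z$. Conditions (i), (F1) and (F2) persist. So does (ii), because a vertex of $S\setminus Z$ is not low, and is therefore adjacent to a member outside $Z$. The union of the new frame contains $U\cup\{s_0\}$, a contradiction.
\end{proof}

\begin{LEM}\label{separator}
Let $G$ be $P_5$-free, and let $A,B$ be distinct components of $G-T$ with $N(A)=N(B)=T$. Let $T_A$ and $T_B$ be the sets of vertices complete to $A$ and to $B$, respectively. If $T_A$ and $T_B$ are cliques and $G_{\{A,B\}}$ is hamiltonian, then $G$ is hamiltonian.
\end{LEM}

\begin{proof}
By Lemma~\ref{basic}(i), $T=T_A\cup T_B$. Choose a hamiltonian cycle $C$ of $G_{\{A,B\}}$ with fewest new edges and, subject to this, with fewest edges between $A'=A\cup(T\setminus T_B)$ and $B'=B\cup(T\setminus T_A)$. Suppose that $C$ has a new edge $st$, where $s\in T\setminus T_B$ and $t\in T\setminus T_A$. Orient $P=C-st$ from $s$ to $t$, and take $x\in N_B(s)$ and $y\in N_A(t)$.

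We have $x^-\not\sim t$, since otherwise $sPx^-\,tPx\,s$ has fewer new edges than $C$. As $t$ is adjacent to all other vertices of $B\cup T_B$, it follows that $x^-\in T\setminus T_B$. Symmetrically, $y^+\in T\setminus T_A$. Replace the edges $x^-x$ and $yy^+$ of $C$ by the edges $x^-y$ and $xy^+$ of $G$. The result is a hamiltonian cycle with the same new edges and fewer edges between $A'$ and $B'$, a contradiction.
\end{proof}

We next describe how to join paths through a clique. Let $\Omega$ be a clique cutset of $G$, and $\mathcal B$ a set of components of $G-\Omega$. Cover each $B\in\mathcal B$ by $p(B)$ disjoint paths. These have $2p(B)$ ends, where the vertex of a one-vertex path counts twice. A \emph{wiring} is a multigraph $M$ on $\Omega\cup\bigcup\mathcal B$ consisting of these paths and, for each end in each $B$, one edge from that end to a vertex of $\Omega$ complete to $B$, such that all degrees are at most $2$. Every component of $M$ is a cycle, possibly of length two, or a path with both ends in $\Omega$, possibly with one vertex. Since $\Omega$ is a clique, the paths can be concatenated in $G$ in any order and with any orientations.

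Suppose that a cycle $C$ of $M$ meets $B$, and that an end $t$ of a path of $M$ is complete to $B$. To \emph{open $C$ at $t$} is to replace an edge $qs$ of $C$, where $q\in B$ and $s\in\Omega$, by $qt$. This gives a wiring whose cycles are those of $M$ other than $C$.

Give each vertex of $\Omega$ two \emph{slots}. An \emph{allocation} assigns pairwise disjoint sets of slots to the members of $\mathcal B$, so that each $B$ receives $2p(B)$ or $2p(B)+1$ slots, all at vertices complete to $B$. If $B$ receives $2p(B)+1$ slots, it is \emph{secured}. A wiring \emph{of the allocation} is obtained by joining the ends in each $B$ to the vertices of distinct slots assigned to $B$.

\begin{LEM}\label{wiring}
With the notation above, the following hold.
\begin{enumerate}[(i)]
\item Every allocation has a wiring in which no cycle meets a secured component, and every cycle that meets a component $B\in\mathcal B$ contains $B$.
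\item Let $\mathcal B$ consist of all components of $G-\Omega$, and let $M$ be a wiring. Then $G$ is hamiltonian in each of the following cases.
\begin{enumerate}[(a)]
\item $M$ is acyclic or is a single cycle.
\item A cycle $C$ of $M$ has an edge $wq$ with $w$ universal and $q\in B\in\mathcal B$, some $t\in\Omega\setminus V(C)$ is complete to $B$, and $M-V(C)$ is acyclic or is a single cycle.
\end{enumerate}
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Take a wiring of the allocation with fewest cycles. A cycle meeting a secured component could be opened at the vertex of the unused slot of that component. If a cycle meets $B$ without containing it, take an edge $qs$ on the cycle and an edge $q's'$ off it, with $q,q'\in B$ and $s,s'\in\Omega$. Replacing them by $qs'$ and $q's$ reduces the number of cycles.

(ii) Case (a) is immediate, since $\Omega$ is a clique. For the same reason, in case (b) the graph $G-V(C)$ is spanned by a cycle, an edge or a vertex, and so has a hamiltonian path starting at $t$. Follow $C-wq$ from $w$ to $q$, then this path, and return to $w$.
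\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{cover}]
Let $\varepsilon(G)=1$ if $G$ has a universal vertex, and $\varepsilon(G)=0$ otherwise. We prove the following statement, which contains Theorem~\ref{main}.
\begin{quote}
$(\ast)$ \emph{If $G$ is $P_5$-free, $|V(G)|\ge3$, and $3c(G-W)-2|W|\le2\varepsilon(G)$ for every cutset $W$, then $G$ is hamiltonian.}
\end{quote}
It also implies Theorem~\ref{cover}. Let $B$ be a connected $P_5$-free graph, which we may assume has at least two vertices. Add $\ell=\lfloor(\df(B)-1)/2\rfloor\ge1$ universal vertices to $B$. Every cutset of the resulting graph contains all of them, and $\df(B)-2\ell\le2$. So $(\ast)$ gives a hamiltonian cycle, and deleting the added vertices shows that $p(B)\le\ell$. This argument applies $(\ast)$ only to a graph with the same number of nonadjacent pairs as $B$.

Suppose that $G$ is a counterexample to $(\ast)$ with fewest nonadjacent pairs, and let $\varepsilon=\varepsilon(G)$. Then $G$ is connected. Adding edges preserves the condition on cutsets, so every $P_5$-free graph obtained from $G$ by adding at least one edge is hamiltonian.

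Let $\mathcal Q$ be given by Lemma~\ref{closure}, and let $S$ be the set of vertices in no member. We have $|\mathcal Q|\ge2$, since otherwise $V(G)\in\mathcal Q$ and $G$ is hamiltonian. The graph $G_{\mathcal Q}$ is nonhamiltonian, and it is $P_5$-free by Lemma~\ref{basic}(iii). Hence
\begin{equation}\label{simp}
\text{$N(Q)$ is a clique for every $Q\in\mathcal Q$.}
\end{equation}

\begin{CLA}\label{Schordal}
The graph $G[S]$ is chordal.
\end{CLA}

\begin{claimproof}
Suppose that $a,b$ are nonadjacent vertices of an induced cycle of $G[S]$. By (\ref{simp}), they are adjacent to no common member, so $S\setminus\{a,b\}$ separates them. Let $T$ be a minimal subset of $S\setminus\{a,b\}$ that separates them. The components $A\ni a$ and $B\ni b$ of $G-T$ satisfy $N(A)=N(B)=T$. Each contains a member of $\mathcal Q$, so the sets $T_A$ and $T_B$ of Lemma~\ref{separator} are cliques by (\ref{simp}). Thus $G_{\{A,B\}}$ is nonhamiltonian and $P_5$-free, and so $T$ is a clique of $G$. But $T$ contains an inner vertex of each of the two $(a,b)$-paths of the cycle, and these two vertices are nonadjacent.
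\end{claimproof}

A \emph{hub} is a clique cutset contained in $S$. For example, $N(Q)$ is a hub for every $Q\in\mathcal Q$. If $\varepsilon=1$, fix a universal vertex $w$. It lies in every hub.

Let $\Omega$ be a hub and $B$ a component of $G-\Omega$. Then $N(B)$ is also a hub. As $B$ has fewer nonadjacent pairs than $G$, the argument after $(\ast)$ gives
\begin{equation}\label{induct}
2p(B)+1\le\df(B).
\end{equation}
Let $K(B)$ be the set of vertices complete to $B$. For a nonempty set $F$ of components of $G-\Omega$, define
\[
N(F)=\bigcup_{B\in F}N(B),\qquad K(F)=\bigcup_{B\in F}K(B),\qquad f(F)=2|K(F)|-\sum_{B\in F}\df(B),
\]
and put $f(\emptyset)=2\varepsilon$. Since $w$ belongs to every $K(B)$ when $\varepsilon=1$, we always have
\begin{equation}\label{submod}
f(F)+f(F')\ge f(F\cup F')+f(F\cap F').
\end{equation}
Suppose that $F\ne\emptyset$ and $K(F)=N(F)$. Delete $N(F)$ and, from each $B\in F$, a set attaining $\df(B)$. The hypothesis of $(\ast)$ then gives
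\begin{equation}\label{tough}
f(F)\ge
\begin{cases}
-2\varepsilon&\text{if $F$ consists of all components of $G-\Omega$,}\\
3-2\varepsilon&\text{otherwise.}
\end{cases}
\end{equation}
If $f(F)\ge0$ for all $F$, then by (\ref{induct}) and Lemma~\ref{hall} there is an allocation securing all components of $G-\Omega$, and $G$ is hamiltonian by Lemma~\ref{wiring}. Therefore,
\begin{equation}\label{negative}
\text{for every hub $\Omega$, some set $F$ of components of $G-\Omega$ has $f(F)<0$.}
\end{equation}

Call $B$ \emph{heavy} if there is a set $F$ of components of $G-N(B)$ with
\[
B\in F,\qquad K(F)\ne N(B),\qquad f(F)\le0.
\]
Such an $F$ is a \emph{witness} for $B$. Otherwise $B$ is \emph{light}. These notions depend only on $B$, and not on $\Omega$.

\begin{CLA}\label{light}
Let $\Omega$ be a hub and $F$ a nonempty set of light components of $G-\Omega$. Then $f(F)\ge1$, unless $F$ consists of all components and $K(F)=\Omega$.
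\end{CLA}

\begin{claimproof}
If $K(F)=N(F)$, this follows from (\ref{tough}), because each vertex of $\Omega$ has a neighbor outside $S$. So let $t\in N(B)\setminus K(F)$ for some $B\in F$. Then $t$ is mixed on $B$. By Lemma~\ref{basic}(i), $t$ is adjacent to no other $D\in F$. For such a $D$, let $s\in N(D)$ have a neighbor $v\in D$. Then $t$ is mixed on $\{s,v\}$, so Lemma~\ref{basic}(i) gives $s\in N(B)$. Hence all members of $F$ are components of $G-N(B)$. As $F$ is not a witness for $B$, we have $f(F)\ge1$.
\end{claimproof}

\begin{CLA}\label{someheavy}
For every hub $\Omega$, some component of $G-\Omega$ is heavy.
\end{CLA}

\begin{claimproof}
Suppose that all components are light. By Claim~\ref{light} and (\ref{tough}), $f(F)\ge-2\varepsilon$ for all $F$. So $\varepsilon=1$ by (\ref{negative}). Fix a component $A$. All sets $F$ with $A\notin F$ have $f(F)\ge1$. By (\ref{submod}), those among them with $f(F)=1$ are closed under intersection. As $f(\emptyset)=2$, there is a component $B\ne A$ that belongs to all of these sets. (If there are none, take any $B\ne A$.) Thus
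\[
f(F)\ge2-2|F\cap\{A,B\}|\quad\text{for all }F.
\]
Assign one slot of $w$ to each of $A$ and $B$. By this inequality, (\ref{induct}) and Lemma~\ref{hall}, we can assign $2p(A)-1$ further slots to $A$ and $2p(B)-1$ further slots to $B$, while securing all other components.

Let $M$ be a wiring as in Lemma~\ref{wiring}(i). It has a cycle $C$, as $G$ is not hamiltonian. Any cycle contains $A$ or $B$, hence contains $w$, and hence contains both $A$ and $B$. So $C$ is the only cycle, and $|V(C)\cap\Omega|=p(A)+p(B)$. By Lemma~\ref{wiring}(ii)(b), $K(\{A,B\})\subseteq V(C)$, and so $f(\{A,B\})<0$ by (\ref{induct}). Claim~\ref{light} now shows that $A,B$ are the only components and $\Omega\subseteq V(C)$. Then $C$ is a hamiltonian cycle, a contradiction.
\end{claimproof}

A component $B$ of $G-\Omega$ is \emph{full} if $N(B)=\Omega$.

\begin{CLA}\label{oneheavy}
Let $\Omega$ be a hub such that all heavy components of $G-\Omega$ are full. Then only one component is heavy.
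\end{CLA}

\begin{claimproof}
Suppose that $A$ and $B$ are distinct heavy components, with witnesses $F_A$ and $F_B$. By Lemma~\ref{basic}(i), $K(F)=\Omega$ whenever $F$ contains two full components. So each witness contains just one full component. Then $f(F_A\cap F_B)\ge0$ by Claim~\ref{light}, and $f(F_A\cup F_B)\le0$ by (\ref{submod}). By (\ref{tough}), $F_A\cup F_B$ consists of all components. In particular, all components other than $A$ and $B$ are light.

Let $F$ range over the sets containing $A$ but not $B$, and $F'$ over those containing $B$ but not $A$. By (\ref{submod}), (\ref{tough}) and Claim~\ref{light},
\[
f(F)+f(F')\ge-2\varepsilon+f(F\cap F')\ge-\varepsilon.
\]
Both $\min f(F)$ and $\min f(F')$ are at most $0$. So by symmetry we may assume that $\min f(F)=0$ and $\min f(F')\ge-\varepsilon$. Sets containing both $A$ and $B$ have $f\ge-2\varepsilon$, and nonempty sets containing neither have $f\ge1$. Thus $\varepsilon=1$ by (\ref{negative}). Taking $F=F_A$ and $F'=\{B\}$ in the first inequality above gives $f(\{B\})\ge0$, so $|K(B)|>p(B)$.

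Assign one slot of $w$ to $B$. From the remaining slots we wish to assign $2p(A)$ to $A$ and $2p(B)-1$ to $B$, and to secure all other components. By (\ref{induct}), the condition of Lemma~\ref{hall} holds if $f$ is at least $1$, $0$, $-1$ and $-2$ on the nonempty sets that meet $\{A,B\}$ in $\emptyset$, $\{A\}$, $\{B\}$ and $\{A,B\}$, respectively. These are the bounds just obtained. Let $M$ be a wiring of this allocation as in Lemma~\ref{wiring}(i), and let $wq$ be an edge of $M$ with $q\in B$.

A cycle of $M$ that avoids $A$ contains $B$ and the edge $wq$. It has only $p(B)$ vertices in $\Omega$, so it misses a vertex of $K(B)$. Hence Lemma~\ref{wiring}(ii) applies if no cycle contains $A$. It also applies if all components of $M$ are cycles, since there are at most two cycles. So $M$ has a cycle $C$ containing $A$, and at least one path. Recall that $\Omega=K(A)\cup K(B)$. If $C$ contained $B$, we could open it at an end of a path and obtain an acyclic wiring. So $C$ avoids $B$ and $w$.

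Choose an end $t$ of a path of $M$ such that $t$ and $q$ lie in different components of $M-wq$. (If $wq$ lies on a path, take the end on the side of $w$.) If $t\in K(A)$, open $C$ at $t$. Then no cycle meets $A$, and Lemma~\ref{wiring}(ii) applies as before. Otherwise $t\in K(B)\setminus\{w\}$. Replace $wq$ by $tq$. Now $C$ is the only cycle, and $w$ is an end of a path. Opening $C$ at $w$ gives an acyclic wiring. In both cases $G$ is hamiltonian, a contradiction.
\end{claimproof}

Call a heavy set $B$ \emph{dominant} if all other components of $G-N(B)$ are light. Then
\begin{equation}\label{dominant}
\text{for every hub $\Omega$, some component of $G-\Omega$ is dominant.}
\end{equation}
Indeed, by Claim~\ref{someheavy} we can take a heavy component $B$ of $G-\Omega$ with $|N(B)|$ minimum. A component of $G-N(B)$ that meets the clique $\Omega$ is full. So each component of $G-N(B)$ that is not full is a component of $G-\Omega$ with fewer neighbors than $B$, and is therefore light. Claim~\ref{oneheavy}, applied to $N(B)$, shows that $B$ is dominant.

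Let $B$ be a dominant set with $|B|$ minimum. Either $B$ meets $S$, or $B$ is a member of $\mathcal Q$. Both cases lead to a contradiction.

\medskip
\noindent\textbf{Case 1: $B\cap S\ne\emptyset$.}
\smallskip

The set $B\setminus S$ is a union of members of $\mathcal Q$, and each of them has a neighbor in $B\cap S$. So (\ref{simp}) shows that $B\cap S$ is connected and that each vertex of $N(B)$ is adjacent to it. By Claim~\ref{Schordal} and Lemma~\ref{chordal}, some $s\in B\cap S$ is complete to $N(B)$. Let $\Omega$ be a maximal clique of $G[S]$ containing $N(B)\cup\{s\}$. If $G-\Omega$ were connected, then it would meet $S$, since $|\mathcal Q|\ge2$, and the same argument would give a vertex of $S$ complete to $\Omega$. So $\Omega$ is a hub.

Since $N(B)\subsetneq\Omega\subseteq N(B)\cup B$, each component of $G-\Omega$ is either a proper subset of $B$ or a light component of $G-N(B)$. By (\ref{dominant}), some proper subset of $B$ is dominant, contrary to the choice of $B$.

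\medskip
\noindent\textbf{Case 2: $B\in\mathcal Q$.}
\smallskip

Let $\Omega=N(B)$, and let $\mathcal B$ consist of the components of $G-\Omega$ other than $B$. By Claim~\ref{light}, $f(F)\ge1$ for all nonempty $F\subseteq\mathcal B$.

Suppose first that some $t\in\Omega$ is complete to $B$. By (\ref{induct}) and Lemma~\ref{hall}, we can secure all members of $\mathcal B$ while leaving one slot of $t$ unassigned. Lemma~\ref{wiring}(i) gives an acyclic wiring in which $t$ is an end of a path. So $G-B$ has a hamiltonian path from $t$ to another vertex $t'\in\Omega$. The graph $G[B]$ is complete or hamiltonian, so it has a hamiltonian path starting at a neighbor of $t'$. The two paths combine into a hamiltonian cycle of $G$.

Hence every vertex of $\Omega$ is mixed on $B$. Then $|B|\ge2$ and $\varepsilon=0$, so $G$ is $3/2$-tough and $|\Omega|\ge3$. By Lemma~\ref{basic}(i), $K(F)=N(F)$ for all nonempty $F\subseteq\mathcal B$, and so $f(F)\ge3$ by (\ref{tough}). Given distinct $t,t'\in\Omega$, we can therefore secure all members of $\mathcal B$ while leaving both slots of $t$ and one slot of $t'$ unassigned. In the resulting acyclic wiring, $t$ is isolated and $t'$ is an end of a path. So $G-B$ has a hamiltonian $(t,t')$-path for all distinct $t,t'\in\Omega$.

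It remains to find a hamiltonian path of $G[B]$ whose ends are joined to $\Omega$ by two disjoint edges. If $B$ is a clique, this follows from the $2$-connectivity of $G$. Otherwise $G[B]$ is bipartite and has a hamiltonian cycle $C$. Each vertex of $\Omega$ is adjacent to a second member of $\mathcal Q$, so by Lemma~\ref{basic}(iv) it is adjacent to an end of every edge of $C$. If the required path does not exist, it follows that each edge of $C$ has one end complete to $\Omega$ and one end with no neighbor in $\Omega$. Then one side of $G[B]$ has no neighbor in $\Omega$. Deleting the other side, which has $|B|/2$ vertices, leaves more than $|B|/2$ components. This contradicts the toughness of $G$, and completes the proof of $(\ast)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} D. Bauer, H. Broersma and E. Schmeichel, Toughness in graphs -- a survey, \emph{Graphs Combin.} 22 (2006), 1--35.

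\bibitem{BBV} D. Bauer, H. J. Broersma and H. J. Veldman, Not every 2-tough graph is Hamiltonian, \emph{Discrete Appl. Math.} 99 (2000), 317--321.

\bibitem{BKKV} D. Bauer, G. Y. Katona, D. Kratsch and H. J. Veldman, Chordality and 2-factors in tough graphs, \emph{Discrete Appl. Math.} 99 (2000), 323--329.

\bibitem{BPP} H. Broersma, V. Patel and A. Pyatkin, On toughness and Hamiltonicity of $2K_2$-free graphs, \emph{J. Graph Theory} 75 (2014), 244--255.

\bibitem{CT} N. Chen and Y. Tang, Hamiltonicity of 2-tough chordal graphs, arXiv:2612.16583.

\bibitem{CFL} X. Chen, A. Fan and R. Liu, A proof of the Ota--Sanka conjecture on Hamilton cycles, arXiv:2612.05315.

\bibitem{Ch} V. Chv\'atal, Tough graphs and Hamiltonian circuits, \emph{Discrete Math.} 5 (1973), 215--228.

\bibitem{GS} Y. Gao and S. Shan, Hamiltonian cycles in 7-tough $(P_3\cup2P_1)$-free graphs, \emph{Discrete Math.} 345 (2022), 113069.

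\bibitem{Ga} F. Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 47--56.

\bibitem{Ha} P. Hall, On representatives of subsets, \emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{HG} A. Hatfield and E. Grimm, Hamiltonicity of 3-tough $(K_2\cup3K_1)$-free graphs, arXiv:2106.07083.

\bibitem{Ju} H. A. Jung, On a class of posets and the corresponding comparability graphs, \emph{J. Combin. Theory Ser. B} 24 (1978), 125--133.

\bibitem{KLM} D. Kratsch, J. Lehel and H. M\"uller, Toughness, hamiltonicity and split graphs, \emph{Discrete Math.} 150 (1996), 231--245.

\bibitem{OS} K. Ota and M. Sanka, Hamiltonian cycles in 2-tough $2K_2$-free graphs, \emph{J. Graph Theory} 101 (2022), 769--781.

\bibitem{Sh20} S. Shan, Hamiltonian cycles in 3-tough $2K_2$-free graphs, \emph{J. Graph Theory} 94 (2020), 349--363.

\bibitem{Sh21} S. Shan, Hamiltonian cycles in tough $(P_2\cup P_3)$-free graphs, \emph{Electron. J. Combin.} 28 (2021), P1.36.

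\bibitem{Sh25} S. Shan, Hamiltonian cycles in tough $(P_4\cup P_1)$-free graphs, arXiv:2504.08936.

\bibitem{ST} S. Shan and A. Tanyel, Hamilton cycles in tough $(2P_2\cup P_1)$-free graphs, arXiv:2506.12684.

\end{thebibliography}

\end{document}
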